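\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\title{A short proof of the flop theorem for log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\divi}{div}

\begin{document}

\begin{abstract}
Hashizume proved that any two log minimal models of an lc pair obtained by the log MMP are connected by flops after small birational modifications. We give a simpler proof of his theorem in its full generality. It runs no MMP and does not use the termination theorem of Hashizume and Hu. The intermediate models come from the theorem on lc closures, applied to a cone over the given variety.
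\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\mathbb{C}$. Varieties are quasi-projective, and they are normal with the possible exception of the base $Z$. Boundaries have real coefficients.

From dimension three on, a pair may have several log minimal models, and one wants to pass between them by elementary steps. Flops suffice for $\Q$-factorial klt pairs with big boundary by Birkar--Cascini--Hacon--M\textsuperscript{c}Kernan \cite[Corollary 1.1.3]{bchm}, and for $\Q$-factorial terminal pairs by Kawamata \cite{kawamata}. Without $\Q$-factoriality they do not \cite[Example 4.1]{has-flop}. Hashizume showed that they suffice for lc pairs once both ends are replaced by small modifications. The purpose of this paper is to give a simpler proof of his two theorems below. Their hypotheses hold for any two log minimal models reached by running the log MMP on one lc pair.

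\begin{thm}[{\cite[Theorem 1.1]{has-flop}}]\label{thm--main}
Let $(X,\Delta)$ and $(X',\Delta')$ be lc pairs with projective morphisms $\pi\colon X\to Z$ and $\pi'\colon X'\to Z$, and assume that $K_X+\Delta$ and $K_{X'}+\Delta'$ are nef over $Z$. Let $\phi\colon X\dashrightarrow X'$ be a small birational map over $Z$ with $\phi_*\Delta=\Delta'$. Assume that $\phi$ is an isomorphism on an open set $U\subset X$ which meets every lc center of $(X,\Delta)$.

Then $\phi$ factors into a chain of projective small birational morphisms over $Z$
\begin{equation}\label{eq--chain}
X\xleftarrow{\ f\ }X_0\longrightarrow V_0\longleftarrow X_1\longrightarrow\cdots\longrightarrow V_{l-1}\longleftarrow X_l\xrightarrow{\ f'\ }X'
\end{equation}
such that
\begin{itemize}
\item $f$ and $f'$ are compositions of extremal contractions, and
\item each $X_i\to V_i\leftarrow X_{i+1}$ is a flop over $Z$ for the birational transform of $K_X+\Delta$, and both of its morphisms are extremal contractions.
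\end{itemize}
Moreover, $X_i$ is $\Q$-factorial if and only if $X_{i+1}$ is, and the birational transform gives an isomorphism $N^1(X_i/Z)_\R\simeq N^1(X_{i+1}/Z)_\R$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{has-flop}}]\label{thm--invariants}
Under the hypotheses of Theorem \ref{thm--main}:
\begin{enumerate}
\item if one of $X$ and $X'$ has a small $\Q$-factorialization, so does the other;
\item $R^p\pi_*\OO_X\simeq R^p\pi'_*\OO_{X'}$ for all $p>0$;
\item if $D$ is Cartier on $X$ and $D\equiv_Z r(K_X+\Delta)$ with $r\in\R$, then $\phi_*D$ is Cartier and $\phi_*D\equiv_Z r(K_{X'}+\Delta')$.
\end{enumerate}
\end{thm}

Besides the standard cone and vanishing theorems, the proof in \cite{has-flop} has two deep inputs. The first is the theorem on lc closures (\cite{haconxu}, \cite{has-mmp}), which serves to make an ample divisor of $X'$ $\R$-Cartier on a small modification of $X$. The second is the existence of a terminating non-$\Q$-factorial log MMP, due to Hashizume and Hu \cite[Theorem 1.7]{hashizumehu}. It rests on their minimal model theory for lc pairs with an ample divisor in the boundary (see also \cite{hu}). The flops of this MMP can raise the Picard number. When they do, the argument restarts with the two ends exchanged, and an induction shows that this happens only finitely often. Chaudhuri \cite{chaudhuri} follows the same plan for generalized pairs. Hu and Huang \cite{huhuang} have recently proved a stronger termination theorem, using special termination and the canonical bundle formula.

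Our proof drops the second input and the restarting, and it needs the first input only for birational morphisms. The new point is the following. Let $(X,B)$ be lc with $B\geq\delta H$, where $H\geq0$ is an ample Cartier divisor and $\delta>0$ is small. The total space $T$ of $\OO_X(-H)$ maps birationally to the affine cone $C$ over $X$. On $T$, the pullback of $K_X+B$ is the log canonical class of an lc pair in which the zero section has coefficient $1-\delta<1$. Hence no lc center lies over the vertex, and the theorem on lc closures gives a log canonical model over $C$. In our situation, the transform of the zero section in that model is, after normalization, the log canonical model of $(X,B)$ (Proposition \ref{prop--cone}).

We thus obtain a model for every point of a segment joining an ample divisor on $X_0$ to one on $X'$. Since the segment is compact, only finitely many models occur, and for a suitable segment they form the chain \eqref{eq--chain}. We choose $X_0$ at the outset so that every divisor which is Cartier on $U$ is $\Q$-Cartier on $X_0$. This prevents the Picard number from rising.

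The other ingredients are known. Fujino and Gongyo \cite[proof of Lemma 3.2]{fujinogongyo} used a cone, with the zero section of coefficient one, to deduce non-vanishing from conjectural finite generation in one dimension higher. The compactness argument comes from the geography of log models (\cite[Section 6]{shokurov}, \cite[Section 7]{bchm}). We make the steps $(K_X+\Delta)$-trivial by Kawamata's argument with lengths of extremal rays \cite{kawamata}, and extremal by Koll\'ar's choice of linearly independent coefficients \cite{kollar-mmp}. Lemma \ref{lem--small}, Lemma \ref{lem--local} and the bound in the proof of Corollary \ref{cor--factorial} are versions of \cite[Lemma 3.3, Proposition 3.1, Lemma 3.2]{has-flop}; see also \cite{kollar-pluri} for small modifications of lc pairs. We prove all three, and no result of \cite{has-flop} or \cite{hashizumehu} is assumed.

Section \ref{sec2} fixes the terminology and states the results that we quote. Section \ref{sec3} contains the proofs of the two theorems. Section \ref{sec4} illustrates the construction.

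\section{Preliminaries}\label{sec2}

\subsection*{Divisors and morphisms}
An open subset is \emph{big} if its complement has codimension at least two. On varieties that are isomorphic in codimension one, we denote a divisor and its birational transforms by the same letter. Nef and ample $\R$-divisors are understood to be $\R$-Cartier. Recall that an $\R$-Cartier divisor with rational coefficients is $\Q$-Cartier.

A \emph{small modification} is a projective birational morphism that contracts no divisor. It is a \emph{small $\Q$-factorialization} if its source is $\Q$-factorial. A projective birational morphism $W\to V$ is an \emph{extremal contraction} if any two Cartier divisors on $W$ have a nontrivial integral linear combination which is linearly equivalent to the pullback of a Cartier divisor on $V$.

\subsection*{Singularities of pairs}
We follow \cite{kollar-mori}. An \emph{lc place} of an lc pair $(V,B)$ is a prime divisor over $V$ of discrepancy $-1$, and its image in $V$ is an \emph{lc center}. Suppose that the support of an $\R$-Cartier divisor $G\geq0$ contains no lc center. Then, as one sees on a log resolution, $(V,B+\eta G)$ is lc with the same lc places as $(V,B)$ for $0<\eta\ll1$.

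\begin{defn}
Let $U$ be a big open subset of $V$. We call $(V,B)$ a \emph{$U$-pair} if it is lc and all its lc centers meet $U$. We call $V$ \emph{$U$-factorial} if every Weil divisor which is Cartier on $U$ is $\Q$-Cartier on $V$.
\end{defn}

A small modification $g\colon W\to V$ is crepant. So if $(V,B)$ is a $U$-pair, then $(W,B)$ is a $g^{-1}(U)$-pair.

The negativity lemma \cite[Lemma 3.39]{kollar-mori} says that if $\nu$ is projective and birational, $-F$ is $\nu$-nef and $\nu_*F\geq0$, then $F\geq0$. It has the following standard consequences.

\begin{lem}\label{lem--neg}
Let $V$ and $V'$ be projective over $Z$, with a common big open subset $U$ over $Z$.
\begin{enumerate}
\item If some $\R$-divisor is ample over $Z$ on both $V$ and $V'$, then $V\dashrightarrow V'$ is an isomorphism.
\item If $(V,B)$ is a $U$-pair and $K_{V'}+B$ is nef over $Z$, then $(V',B)$ is a $U$-pair.
\item If $V$ and $V'$ are $U$-factorial, then they have the same $\R$-Cartier divisors, and $N^1(V/Z)_\R=N^1(V'/Z)_\R$.
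\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu\colon W\to V$ and $\nu\colon W\to V'$ be a common resolution. If $D$ is $\R$-Cartier on $V$ and nef over $Z$ on $V'$, then $\mu^*D\geq\nu^*D$ by the negativity lemma. Taking $D=K_V+B$ shows that discrepancies do not decrease, which gives (2). In (1) we get $\mu^*D=\nu^*D$ by symmetry, so $\mu$ and $\nu$ contract the same curves. In (3) the $\R$-Cartier divisors on either variety are those that are $\R$-Cartier on $U$. The inequality for $\pm D$ shows that $D\equiv_Z0$ on one of them implies $D\equiv_Z0$ on the other.
\end{proof}

\subsection*{Models}
Let $(X,\Delta)$ be an lc pair projective over $Z$. A \emph{flop} for $K_X+\Delta$ over $Z$ is a diagram $X\to V\leftarrow X^+$ of small modifications of varieties projective over $Z$ with the following properties: $\rho(X/V)=1$, $K_X+\Delta\equiv_V0$, and for some $\R$-divisor $D$, the divisor $-D$ on $X$ and the divisor $D$ on $X^+$ are ample over $V$.

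Let $(Y,\Gamma)$ be an lc pair projective over $C$. Its \emph{lc model} over $C$ is a birational map $Y\dashrightarrow Y^+$ over $C$, extracting no divisor, with the following properties. The variety $Y^+$ is projective over $C$, the pushforward $K_{Y^+}+\Gamma^+$ is ample over $C$, and
\[
\mu^*(K_Y+\Gamma)=\nu^*(K_{Y^+}+\Gamma^+)+F
\]
with $F$ effective and $\nu$-exceptional, where $\mu$ and $\nu$ are the projections from the normalized graph. The lc model is unique if it exists.

We quote three results, all of which are also used in \cite{has-flop}. The first is the birational case of the theorem on lc closures. It is due to Hacon and Xu \cite[Theorem 1.1]{haconxu} for rational boundaries and to Hashizume for real ones.

\begin{thm}[{\cite[Theorem 1.2]{has-mmp}}]\label{thm--closure}
Let $h\colon Y\to C$ be a projective birational morphism and $(Y,\Gamma)$ an lc pair. Let $C^\circ\subset C$ be an open set such that $Y^\circ=h^{-1}(C^\circ)$ meets every lc center. If $(Y^\circ,\Gamma|_{Y^\circ})$ has an lc model over $C^\circ$, then $(Y,\Gamma)$ has an lc model over $C$.
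\end{thm}

The reference speaks of good minimal models. For birational $h$ this is equivalent: a good minimal model maps onto the lc model, and an lc model yields a good minimal model by \cite[Corollary 3.7]{birkar}.

The second result collects special cases of the cone, contraction and vanishing theorems.

\begin{thm}[{\cite[Theorem 1.1]{fujino-fund}, \cite[Theorem 5.6.4]{fujino-book}}]\label{thm--cone}
Let $g\colon W\to V$ be a projective birational morphism, and let $(W,\Theta)$ be an lc pair with $-(K_W+\Theta)$ ample over $V$.
\begin{enumerate}
\item Every Cartier divisor $D\equiv_V0$ on $W$ is the pullback of a Cartier divisor on $V$.
\item $R^pg_*\OO_W=0$ for $p>0$.
\item If $g$ is not an isomorphism, then it contracts a curve $\gamma$ with $(K_W+\Theta)\cdot\gamma\geq-2\dim W$. It also factors through an extremal contraction $W\to W'$ with $W'$ projective over $V$ and $\rho(W'/V)<\rho(W/V)$.
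\end{enumerate}
\end{thm}

The third comes from the rationality of Shokurov's polytope.

\begin{thm}[{\cite[Theorem 4.7.2]{fujino-book}}]\label{thm--polytope}
Let $(X,\Delta)$ be an lc pair projective over $Z$ with $K_X+\Delta$ nef over $Z$. Then $K_X+\Delta$ is a finite sum $\sum r_kL_k$, where the $r_k$ are positive real numbers and the $L_k$ are Cartier divisors nef over $Z$.
\end{thm}

\begin{lem}\label{lem--small}
Let $(V,B)$ be a $U$-pair and $g\colon W\to V$ a small modification which is an isomorphism over $U$. Then $g$ satisfies the hypothesis of Theorem \ref{thm--cone} for some $\Theta$, and $g$ is a composition of extremal contractions.
\end{lem}

\begin{proof}
Let $P$ be a $g$-ample Cartier divisor. Choose a Cartier divisor $H$ on $V$ such that $g_*\OO_W(-P)\otimes\OO_V(H)$ is globally generated. Then $|g^*H-P|$ has no base point in $U$, so some member $G$ contains no lc center of $(W,B)$. Take $\Theta=B+\eta G$ with $0<\eta\ll1$. The morphism $W'\to V$ of Theorem \ref{thm--cone} (3) is again small and an isomorphism over $U$, so the last assertion follows by induction on $\rho(W/V)$.
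\end{proof}

\section{Proofs of main results}\label{sec3}

We apply Theorem \ref{thm--closure} in two ways: to a resolution in Lemma \ref{lem--local}, and to a cone in Proposition \ref{prop--cone}. Theorem \ref{thm--main} needs only the case $\widetilde U=U$ of the lemma, in which the hypothesis on $D$ just says that $D$ is $\R$-Cartier on $U$.

\begin{lem}\label{lem--local}
Let $(V,B)$ be a $U$-pair, $\widetilde U\to U$ a small modification, and $D$ an $\R$-divisor on $\widetilde U$ which is ample over $U$. Then $\widetilde U\to U$ extends to a small modification $W\to V$ on which $D$ is ample over $V$.
\end{lem}

\begin{proof}
We may add to $D$ an ample divisor of $V$ and move it in its $\R$-linear equivalence class. So we may assume that $D\geq0$ and that $D$ contains no lc center of $(\widetilde U,B)$. Fix a Cartier divisor $G\geq D$ on $V$. Take a log resolution $h\colon Y\to V$ of $(V,B+D)$ which induces a morphism $\sigma\colon h^{-1}(U)\to\widetilde U$. Let $E_i$ be its exceptional prime divisors, and let $e_i\geq0$ be their log discrepancies for $(V,B)$. Put
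\[
\Gamma=h_*^{-1}(B+\eta D)+\sum_{e_i=0}E_i+(1-\eta)\sum_{e_i>0}E_i,\qquad F=\sum_{e_i>0}(e_i-\eta)E_i,
\]
so that $K_Y+\Gamma=h^*(K_V+B)+\eta h_*^{-1}D+F$. Take $\eta>0$ so small that $\Gamma$ is a boundary, all components of $\lfloor\Gamma\rfloor$ are lc places of $(V,B)$, and
\begin{equation}\label{eq--eta}
\eta\cdot\coeff_{E_i}h^*G<e_i-\eta\quad\text{whenever }e_i>0.
\end{equation}
The lc centers of $(Y,\Gamma)$ are the strata of $\lfloor\Gamma\rfloor$. They map onto lc centers of $(V,B)$, so they meet $h^{-1}(U)$.

Over $U$ we have $\sigma^*D\leq h^*G$, and $\sigma^*D$ contains no $E_i$ with $e_i=0$. By \eqref{eq--eta}, the divisor $K_Y+\Gamma-\sigma^*(K_{\widetilde U}+B+\eta D)$ on $h^{-1}(U)$ is therefore effective and $\sigma$-exceptional. Thus $\widetilde U$ is the lc model over $U$. Theorem \ref{thm--closure} extends it to the lc model $g\colon W\to V$ of $(Y,\Gamma)$.

Let $D_W$ and $F_W$ be the transforms of $D$ and $F$ on $W$. Then $\eta D_W+F_W$ is $g$-ample, so the negativity lemma gives $\eta g^*G-\eta D_W-F_W\geq0$. By \eqref{eq--eta}, no $E_i$ with $e_i>0$ is a divisor on $W$. Nor is any $E_i$ with $e_i=0$, since it meets $h^{-1}(U)$ and $g$ is small over $U$. Hence $g$ is small, $F_W=0$, and $D_W$ is $g$-ample.
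\end{proof}

\begin{cor}\label{cor--factorial}
Every $U$-pair $(V,B)$ has a $U$-factorial small modification which is an isomorphism over $U$.
\end{cor}

\begin{proof}
Fix a resolution $Y\to V$. Every small modification $W\to V$ satisfies $\rho(W/V)\leq\rho(Y/V)$. Indeed, let $\mu$ and $\nu$ be the maps from a common resolution to $Y$ and $W$, and let $D$ be an $\R$-Cartier divisor on $W$ with $\mu_*\nu^*D\equiv_V0$. Then $\mu^*\mu_*\nu^*D-\nu^*D$ is exceptional and numerically trivial over $W$, hence zero, and so $D\equiv_V0$.

Among the small modifications that are isomorphisms over $U$, take $W$ with $\rho(W/V)$ maximal. Let $D$ be Cartier on $U$. The modification given by Lemma \ref{lem--local} for $(W,B)$ and $D$ is an isomorphism by maximality. So $D$ is $\Q$-Cartier on $W$.
\end{proof}

The next proposition takes the place of the log MMP.

\begin{prop}\label{prop--cone}
Let $(X,B)$ be a $U$-pair with a projective morphism $\pi\colon X\to Z$, and put $M=K_X+B$. Assume that
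\begin{enumerate}
\item[(a)] $B\geq\delta H$ for an effective ample Cartier divisor $H$ and some $0<\delta<1$, and
\item[(b)] for every $x\in U$ we can write $M\sim_\R P+E$ with $P$ ample over $Z$, $E\geq0$ and $x\notin\Supp E$.
\end{enumerate}
Then there is a $U$-pair $(Y,B)$, projective over $Z$, such that $K_Y+B$ is ample over $Z$.
\end{prop}

\begin{proof}
\emph{Step 1. The cone.} Put
\[
T=\Spec_X\bigoplus_{k\geq0}\OO_X(kH),\qquad C=\Spec_Z\bigoplus_{k\geq0}\pi_*\OO_X(kH).
\]
Let $p\colon T\to X$ be the projection and $S\subset T$ the zero section. The natural morphism $T\to C$ is projective and birational. It maps $S$ onto the vertex $C_0=\Spec_Z\pi_*\OO_X$, which is finite over $Z$, and it identifies $T\setminus S$ with $C\setminus C_0$. Since $K_T+S\sim p^*K_X$ and $S\sim-p^*H$, we have
\[
K_T+\Gamma\sim_\R p^*M,\qquad\text{where }\ \Gamma=p^*(B-\delta H)+(1-\delta)S.
\]
The pair $(T,\Gamma+\delta S)$ is locally the product of $(X,B-\delta H)$ and $(\mathbb{A}^1,\{0\})$, so it is lc. Hence $(T,\Gamma)$ is lc and has no lc center inside $S$. By Theorem \ref{thm--closure} with $C^\circ=C\setminus C_0$, it has an lc model $T^+$ over $C$.

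Let $\mu\colon W\to T$ and $\nu\colon W\to T^+$ be the projections from the normalized graph, and put $q=p\circ\mu$. The pushforward $M^+$ of $p^*M$ to $T^+$ is ample over $C$, and
\[
q^*M=\nu^*M^++F
\]
with $F$ effective and $\nu$-exceptional.

\emph{Step 2. The set $p^{-1}(U)$ is a big open subset of $T^+$.} Let $x\in U$, and take $P$ and $E$ as in (b). A curve contracted by $\nu$ is not contracted by $\mu$, and hence not by $q$, because $p$ is affine. Therefore
\[
q^*E-F\sim_\R\nu^*M^+-q^*P
\]
has negative degree on every curve contracted by $\nu$. The negativity lemma gives $q^*E-F\geq0$, and all these curves lie in the support of this divisor. Similarly, $F$ has negative degree on every curve contracted by $\mu$, so these curves lie in $\Supp F$. Both supports are contained in $\Supp q^*E$, which misses $q^{-1}(x)$.

By Zariski's main theorem, $\mu$ and $\nu$ are thus open immersions on $q^{-1}(U)$. This identifies $p^{-1}(U)$ with an open subset of $T^+$. It is big there because it is big in $T$ and $T\dashrightarrow T^+$ extracts no divisor.

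\emph{Step 3. Restriction to the zero section.} Let $Y$ be the normalization of the closure of $S\cap p^{-1}(U)\simeq U$ in $T^+$. It contains $U$ as an open subset. It lies over $C_0$, so it is projective over $Z$. The support of $M^+$ does not contain the image of $Y$, and $M_Y=M^+|_Y$ is ample over $Z$ and agrees with $M$ on $U$. It remains to show that $U$ is big in $Y$. Then $M_Y=K_Y+B$, and $(Y,B)$ is a $U$-pair by Lemma \ref{lem--neg} (2).

Suppose that $Y\setminus U$ contains a prime divisor $Q$. To get a contradiction we may assume that $Z$ is affine. Write $M_Y\sim_\R\sum c_jG_j$, where $c_j>0$ and the $G_j$ are effective ample Cartier divisors not containing $Q$. For $m\gg0$ the sheaf $\OO_Y(mG_1+Q)$ is globally generated, so $mG_1\sim G-Q$ for some $G\geq0$ not containing $Q$. Substituting, we find $u\in\mathbb{C}(U)^*\otimes\R$ such that $M_Y+\divi(u)$ is effective on $U$ and has negative coefficient along $Q$.

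Now $M^++\divi(p^*u)$ is effective on $p^{-1}(U)$, and hence on all of $T^+$ by Step 2. Its restriction to $Y$ is $M_Y+\divi(u)$, which is therefore effective. This is a contradiction.
\end{proof}

\begin{thm}\label{thm--flop}
Let $(X,\Delta)$ and $(X',\Delta)$ be $U$-pairs projective over $Z$, and assume that $L=K_X+\Delta$ is nef over $Z$ on both. Assume that $X$ is $U$-factorial. Then there is a chain of small modifications over $Z$
\[
X=X_0\longrightarrow V_0\longleftarrow X_1\longrightarrow\cdots\longrightarrow V_{l-1}\longleftarrow X_l\longrightarrow X'
\]
between $U$-pairs with boundary $\Delta$, all of them the identity over $U$, such that every $X_i$ is $U$-factorial and every $X_i\to V_i\leftarrow X_{i+1}$ is a flop for $L$ consisting of two extremal contractions.
\end{thm}

\begin{proof}
\emph{Step 1. The segment.} Put $n=\dim X$, and write $L=\sum r_kL_k$ on $X$ as in Theorem \ref{thm--polytope}. Let $\mathbb{K}\subset\R$ be the countable field generated by the $r_k$. Fix a rational number $\epsilon\in(0,1)$ with
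\begin{equation}\label{eq--epsilon}
2n\epsilon<(1-\epsilon)r_k\quad\text{for all }k.
\end{equation}
Let $A'$ be a small positive rational multiple of a general very ample divisor on $X'$. It is $\Q$-Cartier on $X$ and contains no lc center of $(X,\Delta)$, so $(X,\Delta+A')$ is a $U$-pair.

Let $H_1,\dots,H_m$ ($m\geq1$) be general very ample divisors on $X$ which span $N^1(X/Z)_\R$. Put $A=\sum a_jH_j$, where the $a_j>0$ are so small that $(X,\Delta+A)$ is a $U$-pair, and $1,a_1,\dots,a_m$ are linearly independent over $\mathbb{K}$. For $t\in[0,1]$ put
\[
B_t=\Delta+(1-t)A+t\epsilon A',\qquad M_t=K_X+B_t,\qquad D=M_1-M_0.
\]
By convexity, every $(X,B_t)$ is a $U$-pair.

\emph{Step 2. The chain.} For every $t\in[0,1]$ there is a $U$-pair $(Y_t,B_t)$, projective over $Z$, on which $M_t$ is ample over $Z$. For $t=1$ take $Y_1=X'$ and use Lemma \ref{lem--neg} (2). For $t<1$ apply Proposition \ref{prop--cone}. Condition (a) holds with $H=H_1$. Condition (b) holds with $P=L+(1-t)A$, since $A'$ can be moved off any point of $U$. By Lemma \ref{lem--neg} (1), $Y_t$ is unique, and $Y_0=X$.

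Lemma \ref{lem--local}, applied to $(Y_t,B_t)$, gives small modifications $Y_t^\pm\to Y_t$ which are isomorphisms over $U$ and on which $\pm D$ is relatively ample. For $0<s\ll1$ the divisor $M_t\pm sD$ is ample over $Z$ on $Y_t^\pm$. By uniqueness,
\begin{equation}\label{eq--local}
Y_{t\pm s}=Y_t^\pm\qquad\text{for }0<s\ll1\text{ with }t\pm s\in[0,1].
\end{equation}
Call $t$ a \emph{wall} if $D$ is not $\R$-Cartier on $Y_t$. By \eqref{eq--local}, every point of $[0,1]$ has a punctured neighborhood without walls, so there are only finitely many walls. If $t$ is not a wall, then $Y_t^\pm=Y_t$, and the model is constant near $t$. Note that $0$ is not a wall.

Let $t_0<\dots<t_{l-1}$ be the walls in $(0,1)$, and put $V_i=Y_{t_i}$. Let $X_0,\dots,X_l$ be the models on the successive open intervals into which they cut $(0,1)$. Then $X_0=X$, and \eqref{eq--local} gives small modifications
\[
X_i\xrightarrow{\ g_i\ }V_i\xleftarrow{\ g_i'\ }X_{i+1}\qquad\text{and}\qquad X_l=Y_1^-\longrightarrow X'.
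\]
Neither $g_i$ nor $g'_i$ is an isomorphism, because $t_i$ is a wall. Since $M_1=M_{t_i}+(1-t_i)D$, the divisor $-M_1$ is $g_i$-ample and $M_1$ is $g'_i$-ample.

\emph{Step 3. The steps are flops.} We prove by induction on $i$ that
\begin{itemize}
\item[$(*_i)$] $X_i$ is $U$-factorial, every $L_k$ is Cartier and nef over $Z$ on $X_i$, and $(X_i,\Delta+A')$ is a $U$-pair.
\end{itemize}
This holds for $i=0$. Assume $(*_i)$ with $i<l$. We have
\begin{equation}\label{eq--M1}
M_1=L+\epsilon A'=(1-\epsilon)L+\epsilon(L+A').
\end{equation}
As $L$ is nef over $Z$, both $-A'$ and $-(L+A')$ are $g_i$-ample. So Theorem \ref{thm--cone} applies to $g_i$ with $\Theta=\Delta+A'$.

First we show that $\rho(X_i/V_i)=1$. Let $\gamma$ and $\gamma'$ be curves contracted by $g_i$. The cycle $z=(M_1\cdot\gamma')\gamma-(M_1\cdot\gamma)\gamma'$ has coefficients in $\mathbb{K}$, and $M_1\cdot z=M_{t_i}\cdot z=0$. Hence
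\[
0=M_0\cdot z=L\cdot z+\sum a_j(H_j\cdot z).
\]
The numbers $L\cdot z$ and $H_j\cdot z$ lie in $\mathbb{K}$, so they all vanish. The $H_j$ span $N^1(X_i/Z)_\R$ by Lemma \ref{lem--neg} (3). Thus $z$ is numerically trivial, and $\gamma$ and $\gamma'$ are numerically proportional.

Next, take a contracted curve $\gamma$ with $(L+A')\cdot\gamma\geq-2n$. Since $M_1\cdot\gamma<0$, equation \eqref{eq--M1} gives
\[
(1-\epsilon)\sum r_k(L_k\cdot\gamma)<2n\epsilon.
\]
The $L_k\cdot\gamma$ are nonnegative integers, so they vanish by \eqref{eq--epsilon}. By Theorem \ref{thm--cone} (1), every $L_k$ is Cartier and nef over $Z$ on $V_i$, and hence on $X_{i+1}$. In particular $L$ is pulled back from $V_i$ on both sides, so $A'$ and $L+A'$ are $g'_i$-ample by \eqref{eq--M1}. Thus the diagram is a flop for $L$. Moreover, $(X_{i+1},\Delta+A')$ is a $U$-pair by Lemma \ref{lem--neg} (2), applied over $V_i$.

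Finally, let $G$ be any divisor which is Cartier on $U$. It is $\Q$-Cartier on $X_i$, so $G-cA'\equiv_{V_i}0$ there for some $c\in\Q$. By Theorem \ref{thm--cone} (1), $G-cA'$ is $\Q$-Cartier on $V_i$. Hence $G$ is $\Q$-Cartier on $X_{i+1}$, which completes $(*_{i+1})$. It also follows that any two divisors which are Cartier on $U$ have a nontrivial integral combination which is Cartier on $V_i$. So both $g_i$ and $g'_i$ are extremal contractions.

We have seen that $L$ is nef over $Z$ on every variety of the chain. By Lemma \ref{lem--neg} (2), each of them is a $U$-pair with boundary $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm--main}]
Enlarge $U$ to the largest open set on which $\phi$ is an isomorphism, and identify it with $\phi(U)$. It is big in $X$ and in $X'$ because $\phi$ is small. Then $(X,\Delta)$ is a $U$-pair, and so is $(X',\Delta')$ by Lemma \ref{lem--neg} (2). Take $f\colon X_0\to X$ from Corollary \ref{cor--factorial}, and apply Theorem \ref{thm--flop} to $X_0$ and $X'$. This gives the chain \eqref{eq--chain}. The morphisms $f$ and $f'$ are compositions of extremal contractions by Lemma \ref{lem--small}. The last assertion is Lemma \ref{lem--neg} (3).
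\end{proof}

\begin{proof}[Proof of Theorem \ref{thm--invariants}]
We keep the enlarged $U$ and the chain just constructed.

For (1), let $W\to X$ be a small $\Q$-factorialization and $\widetilde U\subset W$ the preimage of $U$. Apply Lemma \ref{lem--local} to $(X',\Delta')$ and an ample divisor on $\widetilde U$. It extends $\widetilde U\to U$ to a small modification $W'\to X'$. By Corollary \ref{cor--factorial}, the $\widetilde U$-pair $(W',\Delta')$ has a $\widetilde U$-factorial small modification. This is $\Q$-factorial because $\widetilde U$ is. The converse is symmetric.

For (2) and (3), it suffices to compare the two ends of each morphism $g\colon W\to V$ in \eqref{eq--chain}. Theorem \ref{thm--cone} applies to $g$ by Lemma \ref{lem--small}. Thus $Rg_*\OO_W=\OO_V$, and (2) follows from the Leray spectral sequence. Since $K_W+\Delta=g^*(K_V+\Delta)$, Theorem \ref{thm--cone} (1) shows that the Cartier divisors $D\equiv_Zr(K_W+\Delta)$ on $W$ are exactly the pullbacks of the Cartier divisors $D\equiv_Zr(K_V+\Delta)$ on $V$. This gives (3).
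\end{proof}

\section{Examples}\label{sec4}

\begin{exam}\label{exam--atiyah}
We describe Proposition \ref{prop--cone} for the Atiyah flop. Let $\mathbb{C}^*$ act on $\mathbb{C}^4$ with weight $1$ on $x=(x_1,x_2)$ and weight $-1$ on $y=(y_1,y_2)$. Let $Z$ be the affine quotient, and let $X=\{x\neq0\}/\mathbb{C}^*$ and $X'=\{y\neq0\}/\mathbb{C}^*$ be its two small resolutions. Take $H=\{x_1=0\}$, $\delta=\frac13$ and $B=\frac13H+\frac23\{y_1=0\}$.

Passing to $T$ adds a coordinate $y_3$ of weight $-1$, and $S=\{y_3=0\}$. The variety $C$ is the affine cone over the Segre variety $\mathbb{P}^1\times\mathbb{P}^2$. Its two small resolutions are $T$ and $T^+=\{(y_1,y_2,y_3)\neq0\}/\mathbb{C}^*$. The transform $\{y_3=0\}\subset T^+$ of the zero section is $X'$.
\end{exam}

\begin{exam}
The coefficients $a_j$ in the proof of Theorem \ref{thm--flop} cannot be arbitrary. With the notation of Example \ref{exam--atiyah}, consider $X\times X\dashrightarrow X'\times X'$ over $Z\times Z$ with $\Delta=0$. Let $h_1$ and $h_2$ be the pullbacks of the class of $H$ from the two factors. Suppose that $A$ has class $b_1h_1+b_2h_2$ and $\epsilon A'$ has class $-c(h_1+h_2)$, with $b_1,b_2,c>0$. The walls are then at $t=b_j/(b_j+c)$. If $b_1\neq b_2$, the two factors are flopped one after the other. If $b_1=b_2$, there is a single wall, and its contraction has relative Picard number two.
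\end{exam}

\end{document}
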